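\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\high}{\mathsf{high}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{When Can a College Eliminate Downstream Discrimination?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannan, Roth and Ziani asked whether a college can admit and grade students so that Bayesian employers 1) give equally able members of different groups the same chance of being hired, and 2) have no reason to look at group membership. For two Gaussian groups, Gaussian grades and a range of hiring costs, they showed that it cannot. We take up the question for any number of groups, general smooth type distributions, and \emph{all} admissions and grading policies. One geometric condition governs the answer. Call a cost \emph{separable} if some nonzero linear combination of the group densities is nonpositive below it and nonnegative above it. Under equal opportunity, no student's posterior mean can be a separable cost inside the range. If the range contains no separable cost and assessments are accurate enough, then a monotone, group-blind policy admits everyone and meets both goals exactly. We also find the exact asymptotic price of fairness. For Gaussian groups, fair and informative grading is possible if and only if the variances are pairwise distinct. For two groups with a strictly monotone likelihood ratio and noise level $\delta$, the least violation of equal opportunity has order $\delta$ for a group-blind college, and order $\delta^2$ for a college that may use group membership. Finally, for arbitrary real-valued outcomes, we give a necessary and sufficient condition for calibration and equalized odds to be incompatible.
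\end{abstract}

\section{Introduction}

A Bayesian employer who sees only a noisy record of a graduate's ability will also use what it knows about the graduate's demographic group. Equally able people can then face different odds of being hired, although nobody involved is prejudiced. The college that produces the record has some control over this inference, since it decides whom to admit and what transcripts say. Kannan, Roth and Ziani \cite{KRZ} proposed judging its policy by two downstream goals:
\begin{enumerate}
\item \textbf{Equal opportunity}: Students of the same ability should be equally likely to end up with a job, whatever their group.
\item \textbf{Irrelevance of group membership (IGM)}: An employer who has read a transcript should have no further use for the applicant's group.
\end{enumerate}

Their main results are negative. Suppose there are two distinct Gaussian populations, grades equal ability plus Gaussian noise, and hiring costs range over an interval. Then no nonzero monotone admissions rule meets either goal. The one escape they found under noise is a very selective college that releases no grades, and they expected the impossibility to survive in richer models.

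The college in \cite{KRZ}, however, controls only the variance of its grades. This leaves open whether the obstruction lies in the populations or in the grading scale. We let the college use any rule at all to turn its evidence into a transcript, and identify the obstruction that remains. For Gaussian populations it is present only when two variances coincide. When it is absent, exact fairness is compatible with nearly full disclosure.

\subsection{Limitations of the Model}
As in \cite{KRZ}, ability is fixed before college, assessments are unbiased and equally noisy for all groups, the priors are known, and employers maximize expected profit. Employers know the college's policy, but see neither its coin flips nor any other evidence of ability.

Our main positive results hold once the noise is below a positive level that depends on the priors and the range of costs. That level can be very small, because the policies may rely on students in the tails of the distributions. The policies also misgrade a few students at random, which one may object to even though the risk does not depend on group. They show what the two goals permit, and are not recommendations.

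Finally, our results on efficiency cover cost ranges that contain no separable cost, and ranges that contain an interval of them. We do not determine the attainable efficiency in the boundary case, where the separable costs in the range form a nonempty, nowhere dense set. This case never arises for Gaussians.

\subsection{Model and Results}
There are $k$ groups, with type densities $p_1,\dots,p_k$. The college observes a student's type $T$ with noise of scale $\delta$, and either rejects her or issues a transcript. Hiring costs range over an interval $I$. We call the employers' posterior mean of a student's type her \emph{wage}. The central object is the curve $\pi(t)$ that lists the share of each group among students of type $t$. A cost $w$ is \emph{separable} if a hyperplane separates the part of the curve with $t<w$ from the part with $t>w$.

First, suppose that no cost in $I$ is separable. For all small $\delta$, we construct a policy that admits everyone, ignores group membership, and meets both goals exactly for every cost in $I$ (Theorem~\ref{thm:possible}). A higher score never hurts a student, and all but an $O(\delta^2)$ fraction of students are graded truthfully.

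Next, we determine the price of fairness in this case (Theorem~\ref{thm:price}). Measure a policy by the profit that employers lose relative to knowing every type. Then
\[
\lim_{\delta\to0}\ \frac{\text{least loss under equal opportunity}}{\text{least loss without constraints}}=1+\E[\Gamma(T)\mid T\in I],
\]
where $\Gamma$ is read off the curve $\pi$. For two groups, $\Gamma(w)$ is the steepness of the tangent to $\pi_1$ at $w$, divided by that of the steepest chord from $w$ that slopes the other way. (Chords that end outside $I$ are reweighted.) Group-blind policies attain this limit.

We then turn to separable costs. At any noise level, a policy with equal opportunity never pays a separable wage inside $I$ (Theorem~\ref{thm:impossible}). If all of $I$ is separable, every employer must therefore hire the same students, just as when grades are withheld. Approximate fairness is still possible, and here it matters whether the college may use group membership. For two groups, the least violation of equal opportunity among policies with small loss is $\Theta(\delta)$ if it may not, and $\Theta(\delta^2)$ if it may (Theorem~\ref{thm:rates}).

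Finally, equal opportunity at \emph{every} cost asks for a score that is calibrated within groups and satisfies equalized odds. For binary outcomes with unequal base rates, only a perfect predictor does this \cite{KMR,Chou}. We characterize the real-valued outcome distributions for which the same conclusion holds, for any number of groups and with no regularity assumptions (Theorem~\ref{thm:kmr}). For two groups the condition is a strictly monotone likelihood ratio. When no cost is separable, such a score can be computed from noisy data at a vanishing cost in accuracy (Theorem~\ref{thm:line}).

\subsection{Related Work}
The closest work is \cite{KRZ}, from which we take both goals. We work in what it calls the multiple threshold case.

In algorithmic fairness, the conflict between calibration and equal error rates \cite{HPS} is due to Kleinberg, Mullainathan and Raghavan \cite{KMR} and Chouldechova \cite{Chou}. Pleiss et al.\ \cite{Pleiss} meet a relaxed error constraint by withholding information at random, a precursor of our lotteries. Reich and Vijaykumar \cite{RV} reconcile calibrated scores with equal error rates at a decision maker's cutoff. These papers treat binary outcomes. For non-binary outcomes, Elzayn and Goldin \cite{EG} recently proved a covariance identity that links the two criteria for two groups. They show that the criteria can coexist when some feature accounts for all dependence between group and outcome, as in an example where $\pi$ is a step function. They also prove impossibility when $\pi$ is weakly monotone and the predictor obeys a Lipschitz condition. Our condition is necessary and sufficient, and our constructions apply to smooth populations observed with noise.

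In economics, the inference problem goes back to Phelps \cite{Phelps}. Transcripts are treated as objects of information design \cite{KG} by Ostrovsky and Schwarz \cite{OS} and by Immorlica, Ligett and Ziani \cite{ILZ}. Likelihood ratio order is a familiar tool for comparing posteriors under different priors \cite{KLS,EOSV}, and the covariance argument behind our two-group lower bounds is standard. Pooling along chords of opposite slope appears in Rayo and Segal \cite{RS}. The lower bound in Theorem~\ref{thm:price} attaches multipliers to the employers' first order conditions, as in the duality theory of persuasion \cite{KCW}. Theorem~\ref{thm:kmr} uses a result of Beiglb\"ock et al.\ \cite{BGMS}, derived from Kellerer's duality theorem, and borrows their method of passing from finite configurations to measures.

\section{Model}
A student belongs to group $A=i\in\{1,\dots,k\}$ with probability $\omega_i>0$, and her type $T$ then has density $p_i$. We write $\Pr_i$ and $\E_i$ for conditioning on $A=i$. The densities are positive and continuously differentiable on $\reals$, with bounded derivatives and finite variances. In particular they are bounded. We assume that they are linearly independent. This holds for distinct Gaussians, and for $k=2$ it only says that $p_1\ne p_2$. Let
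\[
q(t)=(\omega_ip_i(t))_{i\le k},\qquad p(t)=\sum_i\omega_ip_i(t),\qquad \pi(t)=\frac{q(t)}{p(t)},
\]
so that $\pi_i(t)=\Pr[A=i\mid T=t]$.

The college's evidence is a score $S=T+\delta Z$ with $\delta>0$. The noise $Z$ is independent of $(A,T)$, and has mean $0$, variance $1$, and a bounded positive density $f$. A \emph{policy} is a measurable function of $S$, $A$ and independent coins. Its output $G$ is either a rejection or a transcript in some standard Borel space.\footnote{This includes every policy of \cite{KRZ}. There the precision-weighted average of exam score and grade is sufficient for $T$, so both can be simulated from it. Conversely, a college in that model can run any of our policies that admits everyone, by using its raw grade as $S$.} A policy is \emph{group-blind} if it does not use $A$.

An admitted student has wage $W=\E[T\mid G,A]$, and a rejected student has $W=-\infty$. An employer with cost $C$ hires exactly when $W\ge C$. Costs range over $I=[a,b]$, where $a<b$. A policy is \emph{monotone} if, for each group and each outcome of the coins, $W$ is nondecreasing in $S$. Let
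\[
h_i(C,t)=\Pr\nolimits_i[W\ge C\mid T=t].
\]
Since $f>0$, this does not depend on the version of $W$, for any $t$.

\begin{definition}[Equal opportunity]
The gap of a policy is
\[
\Gap=\max_{i,j}\ \sup_{C\in I,\ t\in\reals}|h_i(C,t)-h_j(C,t)|.
\]
The policy satisfies equal opportunity if $\Gap=0$.
\end{definition}

\begin{definition}[Irrelevance of group membership]
A policy satisfies IGM if for each $C\in I$ there is a set $H_C$ of transcripts such that, almost surely, $W\ge C$ exactly when $G\in H_C$.
\end{definition}

We call a policy \emph{fair} if it satisfies both. A group-blind policy that satisfies IGM is fair. All of our negative results use equal opportunity alone.

\begin{definition}[Loss]
The regret of the employer with cost $C$ is $\E[(T-C)(\ind\{T\ge C\}-\ind\{W\ge C\})]$. The loss of a policy is twice the integral of the regret over $C\in I$.
\end{definition}

Write $\bar t$ for the point of $I$ nearest to $t$. Integrating over $C$ gives
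\[
\Loss=\E\,\ell(T,W),\qquad \ell(t,w)=(t-\bar w)^2-(t-\bar t)^2 .
\]
We have $0\le\ell(t,w)\le(t-w)^2$, with equality on the right when $t,w\in I$. Constants in $O(\cdot)$ and $\Theta(\cdot)$ may depend on $q$, $f$ and $I$.

\section{Inference Preliminaries}
This section defines separability, and collects the facts about wages on which the later sections rely.

\subsection{Separable Costs}
\begin{definition}[Separability]
A number $w$ is separable if there is a nonzero $\lambda\in\reals^k$ with
\[
(t-w)\ip{\lambda}{\pi(t)}\ge0\qquad\text{for all }t\in\reals.
\]
We write $\Sep$ for the set of separable numbers.
\end{definition}

Think of $\lambda$ as a bet that pays $\lambda_i$ when the student is in group $i$. The bet must be weakly favorable for every type above $w$, and weakly unfavorable for every type below.

\begin{claim}\label{clm:sep}
\begin{enumerate}
\item[(a)] $\Sep$ is closed.
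\item[(b)] Let $k=2$ and $L=p_1/p_2$. Then $w\in\Sep$ if and only if $(t-w)(L(t)-L(w))$ is nonnegative for all $t$, or nonpositive for all $t$.
\item[(c)] For distinct Gaussian priors, $\Sep=\reals$ if two of them have the same variance, and $\Sep=\emptyset$ otherwise.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), normalize $|\lambda|=1$ and pass to a convergent subsequence. For (b), $\ip{\lambda}{\pi(t)}$ has the sign of $\lambda_1\omega_1L(t)+\lambda_2\omega_2$. For a witness $\lambda$ this vanishes at $w$ by continuity, so it is a nonzero multiple of $L(t)-L(w)$. Conversely, each such multiple arises from some $\lambda\neq0$.

For (c), if $p_i$ and $p_j$ have equal variance then $p_i/p_j$ is strictly monotone, so a combination of these two densities separates any given $w$. If the variances are distinct, the widest Gaussian with $\lambda_i\ne0$ dominates in both tails. Then $\ip{\lambda}{\pi(t)}$ has the same strict sign near $+\infty$ and $-\infty$, so $\lambda$ is not a witness.
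\end{proof}

\subsection{The Employer's First Order Condition}
\begin{lemma}\label{lem:moment}
\begin{enumerate}
\item[(a)] Under equal opportunity, $\E[(T-W)u(W)\pi(T)]=0$ for every bounded Borel function $u$ that vanishes outside $[a,b)$.
\item[(b)] Under a group-blind policy, a transcript $G$ earns the wage $w(G)$ in every group if and only if $\E[(T-w(G))\pi(T)\mid G]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $C<C'$ in $I$ we have $\Pr_i[C\le W<C'\mid T=t]=h_i(C,t)-h_i(C',t)$. So under equal opportunity the law of $W$ given $T=t$, restricted to $[a,b)$, is a measure $Q(dw\mid t)$ common to all groups. The $i$th coordinate in (a) equals
\[
\int\omega_ip_i(t)\int(t-w)u(w)\,Q(dw\mid t)\,dt=\omega_i\,\E_i[(T-W)u(W)],
\]
which is zero because $W$ is a posterior mean in group $i$. For (b), $G$ is independent of $A$ given $T$, so the wage in group $i$ is $\E[T\pi_i(T)\mid G]/\E[\pi_i(T)\mid G]$.
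\end{proof}

Our policies perturb the \emph{raw scale}. This policy admits everyone, and reports $\low$ if $S<a$, the score $S$ itself if $S\in I$, and $\high$ if $S>b$. The vector of joint densities of group and score is $n_\delta(s)=\E\,q(s-\delta Z)$. The bias of the score $s$ is the vector
\[
r_\delta(s)=-\delta\,\E[Z\,q(s-\delta Z)],\qquad\text{so that}\qquad\E[(T-S)\pi(T)\ind\{S\in E\}]=\int_Er_\delta(s)\,ds
\]
for Borel sets $E$. Let $B=\sup_t|q'(t)|$.

\begin{claim}\label{clm:bias}
\begin{enumerate}
\item[(a)] $|r_\delta|\le B\delta^2$. As $\delta\to0$, $n_\delta\to q$ and $\delta^{-2}r_\delta\to q'$ uniformly on compact sets.
\item[(b)] Suppose a family of policies agrees with the raw scale with probability tending to $1$ as $\delta\to0$. Then for small $\delta$, in every group, $\low$ earns less than $a$ and $\high$ earns more than $b$.
\end{enumerate}
\end{claim}

\begin{proof}
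Since $\E Z=0$, we have $r_\delta(s)=\delta^2\,\E[Z^2\int_0^1q'(s-x\delta Z)\,dx]$. Part (a) follows by dominated convergence. For (b), $\E_i[(T-b)\ind\{G=\high\}]\to\E_i[(T-b)^+]>0$, and $\low$ is symmetric.
\end{proof}

\subsection{Correcting All Groups at Once}
Suppose that we give an existing transcript with wage $w$ to a further fraction $g(s)$ of the students with score $s$. This changes the vector in Lemma~\ref{lem:moment}(b), before normalization, by
\[
v_\delta(g,w)=\E[(T-w)\pi(T)g(S)].
\]
We define $v_0$ in the same way with $S=T$. For a step function $g$, dominated convergence gives $v_\delta(g,w)\to v_0(g,w)$, uniformly for $w$ in compact sets.

A \emph{window} is a finite convex combination of indicators of bounded intervals. We view it as a random interval that contains $s$ with probability $g(s)$. Away from separable costs, windows can cancel any small bias.

\begin{lemma}\label{lem:balance}
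Let $K$ be a compact set disjoint from $\Sep$. There is $\kappa>0$ such that, for all small $\delta$, all $w\in K$ and all $x\in\reals^k$ with $|x|\le\kappa$, some window $g_{w,x}$ satisfies
\[
v_\delta(g_{w,x},w)=x.
\]
These windows use a fixed finite list of intervals, with weights that are Borel in $w$ and affine in $x$.
\end{lemma}

\begin{proof}
Fix $w_0\in K$. The vectors $v_0(g,w_0)$, over all windows $g$, form a convex set. If $0$ were not in its interior, some $\lambda\ne0$ would satisfy $\int_J(t-w_0)\ip{\lambda}{q(t)}\,dt\ge0$ for every bounded interval $J$. By continuity, $w_0$ would be separable.

So there are windows $g_0,\dots,g_k$ whose vectors are the vertices of a simplex with $0$ in its interior. For $w$ near $w_0$ and small $\delta$, the simplex with vertices $v_\delta(g_j,w)$ still contains a fixed ball around $0$. For $x$ in this ball, mix the $g_j$ according to the barycentric coordinates of $x$. Finitely many such neighborhoods cover $K$, and we use the first one that contains $w$.
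\end{proof}

\section{The Non-Separable Case}
Throughout this section, no cost in $I$ is separable. We show that the college can be exactly fair, and then compute what fairness costs.

\subsection{Both goals can be achieved}
The raw scale has a bias of order $\delta^2$ at each grade. To cancel it, the college occasionally grades a student on a random scale with only three levels. Each such scale is monotone, but the students who receive its middle grade may have scores far from that grade.

\begin{theorem}\label{thm:possible}
Suppose $I\cap\Sep=\emptyset$. For all small $\delta$ there is a fair, monotone, group-blind policy that admits everyone. At every score it agrees with the raw scale with probability $1-O(\delta^2)$. Every employer has regret $O(\delta^2)$, uniformly over $C\in I$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:balance} with $K=I$, and set
\[
\eta=\frac{B|I|}{\kappa}\,\delta^2,\qquad x(u)=-\frac{(1-\eta)|I|}{\eta}\,r_\delta(u).
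\]
For small $\delta$ we have $\eta<1$, and $|x(u)|\le\kappa$ by Claim~\ref{clm:bias}(a). The policy is as follows.
\begin{itemize}
\item With probability $1-\eta$, use the raw scale.
\item With probability $\eta$, draw $u$ uniformly from $I$, and draw an interval $J$ from the window $g_{u,x(u)}$. Report $\low$, $u$ or $\high$ according as $S$ lies below, in or above $J$.
\end{itemize}
For every Borel set $E\subseteq I$,
\[
\E[(T-G)\pi(T)\ind\{G\in E\}]=\int_E\Big((1-\eta)\,r_\delta(u)+\frac{\eta}{|I|}\,v_\delta(g_{u,x(u)},u)\Big)\,du=0.
\]
By Lemma~\ref{lem:moment}(b), the transcript $u\in I$ earns exactly $u$ in every group. By Claim~\ref{clm:bias}(b), $\low$ earns less than $a$ and $\high$ earns more than $b$. So the employer with cost $C$ hires exactly the transcripts in $[C,b]\cup\{\high\}$. This gives IGM, and hence fairness. For each outcome of the coins the wage is nondecreasing in $S$.

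Under the raw scale, this employer errs only if $|T-C|\le\delta|Z|$. Its regret is therefore at most
\[
\E\big[|T-C|\,\ind\{|T-C|\le\delta|Z|\}\big]+\eta\,\E|T-C|\le\|p\|_\infty\delta^2+\eta\,\E|T-C|.\qedhere
\]
\end{proof}

\subsection{The exact price of fairness}
For $w\in(a,b)$ and $t\ne w$, let
\[
y(t,w)=\frac{(t-w)\,(\pi(t)-\pi(w))}{\ell(t,w)},
\]
and set $y(w,w)=\pi'(w)$. For $t\in I$ this is the slope of the chord of $\pi$ from $w$ to $t$. It measures how much bias we remove, per unit of loss, by paying wage $w$ to a student of type $t$. Define
\[
Y_w=\conv\{y(t,w):t\ne w\},\qquad\Gamma(w)=\inf\{c>0:-\pi'(w)\in cY_w\}.
\]
For two groups with $\pi_1'(w)>0$, this reads $\Gamma(w)=\pi_1'(w)/\sup_t(-y_1(t,w))$.

\begin{claim}\label{clm:gamma}
Suppose $I\cap\Sep=\emptyset$. The map $w\mapsto y(\cdot,w)$ is continuous on $(a,b)$ in the supremum norm, and $\Gamma$ is finite and continuous on $(a,b)$. For each $w\in(a,b)$ there is $\lambda$ with $\ip{\lambda}{y(t,w)}\ge-1$ for all $t$ and $\ip{\lambda}{\pi'(w)}=\Gamma(w)$.
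\end{claim}

\begin{proof}
See Appendix~\ref{app:gamma}.
\end{proof}

\begin{theorem}\label{thm:price}
Suppose $I\cap\Sep=\emptyset$. Let $\Loss^*(\delta)$ be the infimum of the loss over all policies, and let $\Loss^{\mathrm{EO}}(\delta)$ be its infimum over policies that satisfy equal opportunity. Then
\[
\lim_{\delta\to0}\frac{\Loss^*(\delta)}{\delta^2}=\int_Ip(w)\,dw,\qquad
\lim_{\delta\to0}\frac{\Loss^{\mathrm{EO}}(\delta)}{\delta^2}=\int_I(1+\Gamma(w))\,p(w)\,dw<\infty.
\]
The second limit is unchanged if we also require IGM, group blindness, and that everyone be admitted.
\end{theorem}

The policies that attain this constant need not be monotone. By Theorem~\ref{thm:possible}, monotonicity costs at most a further constant factor.

\begin{proof}
Fix $\eps\in(0,1/2)$ and a compact interval $K\subset(a,b)$ with $|I\setminus K|\le\eps$.

\medskip\noindent\emph{Lower bound.}
At each point of $K$, multiply the vector of Claim~\ref{clm:gamma} by $1-2\eps$. By continuity and compactness we obtain a step function $\lambda(\cdot)$, equal to zero outside $K$, such that for all $w\in K$ and all $t$,
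\[
\ip{\lambda(w)}{y(t,w)}\ge-1+\eps,\qquad\ip{\lambda(w)}{\pi'(w)}\ge(1-2\eps)\Gamma(w)-\eps.
\]
Let $\tilde\ell(t,w)=\ell(t,w)(1+\ip{\lambda(w)}{y(t,w)})$ for $w\in K$, and $\tilde\ell=\ell$ otherwise. Then $\tilde\ell\ge\eps\ell\ge0$. Under equal opportunity,
\[
\E\,\tilde\ell(T,W)-\E\,\ell(T,W)=\E[(T-W)\ip{\lambda(W)}{\pi(T)}]-\E[(T-W)\ip{\lambda(W)}{\pi(W)}]=0.
\]
The first term vanishes by Lemma~\ref{lem:moment}(a), and the second because $W$ is a posterior mean. Let $Q_i(dw\mid s)$ be the law of the wage given $A=i$ and $S=s$. Then
\begin{equation}\label{eq:lagrange}
\Loss=\sum_i\int\!\!\int\E\big[\tilde\ell(s-\delta Z,w)\,q_i(s-\delta Z)\big]\,Q_i(dw\mid s)\,ds.
\end{equation}

Fix a point $s\in(a,b)$ at which $\lambda$ is continuous, and put $c(s)=1+\ip{\lambda(s)}{\pi'(s)}>0$. We claim that
\begin{equation}\label{eq:local}
\liminf_{\delta\to0}\ \inf_w\ \delta^{-2}\,\E\big[\tilde\ell(s-\delta Z,w)\,q_i(s-\delta Z)\big]\ge c(s)\,q_i(s).
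\end{equation}
Take any $\delta_n\to0$ and $w_n\in[-\infty,\infty)$, and pass to a subsequence on which $(w_n-s)/\delta_n\to x\in[-\infty,\infty]$. If $x$ is finite, then $\delta_n^{-2}\tilde\ell(s-\delta_nz,w_n)\to c(s)(z+x)^2$ for every $z$. If $x$ is infinite, the same quantity tends to $\infty$, because $\tilde\ell\ge\eps\ell$. Since $\E(Z+x)^2\ge1$, Fatou's lemma gives \eqref{eq:local}.

Applying Fatou's lemma to the integral over $s$ in \eqref{eq:lagrange}, along any sequence of policies, yields
\[
\liminf_{\delta\to0}\delta^{-2}\Loss^{\mathrm{EO}}(\delta)\ge\int_Ip+(1-2\eps)\int_K\Gamma p-\eps.
\]
Letting $\eps\to0$ gives the lower bound, and Theorem~\ref{thm:possible} shows that it is finite. With $\lambda=0$ the argument does not use equal opportunity, and gives $\liminf\delta^{-2}\Loss^*(\delta)\ge\int_Ip$.

\medskip\noindent\emph{Upper bound, first order correction.}
Fix $u\in K$. By the definition of $\Gamma$, there are finitely many $t_j\ne u$ and $\alpha_j\ge0$ with $\sum_j\alpha_jy(t_j,u)=-\pi'(u)$ and $p(u)\sum_j\alpha_j<p(u)\Gamma(u)+\eps$. Put
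\[
m_j=\frac{p(u)\,\alpha_j}{\ell(t_j,u)},\qquad\xi=\frac{p'(u)+\sum_jm_j(t_j-u)}{p(u)}.
\]
Then $\sum_jm_j(t_j-u)(\pi(t_j)-\pi(u))=-p(u)\pi'(u)$. Since $q'=p'\pi+p\pi'$, it follows that
\[
q'(u)-\xi q(u)+\sum_jm_j(t_j-u)\pi(t_j)=0,\qquad\sum_jm_j\ell(t_j,u)<p(u)\Gamma(u)+\eps.
\]
Let $\varphi=\sum_jm_j\ind_{J_j}/\Pr[T\in J_j]$, where $J_j$ is a short interval around $t_j$. If these intervals are short enough, then
\begin{equation}\label{eq:first}
|q'(u)-\xi q(u)+v_0(\varphi,u)|<\eps,\qquad\E[\ell(T,u)\varphi(T)]<p(u)\Gamma(u)+\eps.
\end{equation}
The same pair $(\xi,\varphi)$ satisfies \eqref{eq:first} in a neighborhood of $u$. So we can choose $(\xi(u),\varphi_u)$, constant on each of finitely many intervals, such that \eqref{eq:first} holds for all $u\in K$. Set both to zero outside $K$. The transcript $u$ will earn the wage $w(u)=u+\delta^2\xi(u)$, which lies in $I$ when $u\in I$ and $\delta$ is small.

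\medskip\noindent\emph{Upper bound, exact correction.}
For $u\in I$, the bias that remains is
\[
e(u)=\delta^{-2}r_\delta(u)-\xi(u)n_\delta(u)+v_\delta(\varphi_u,w(u)).
\]
Let $\beta(u)=2\eps$ on $K$ and $\beta(u)=B$ on $I\setminus K$. By Claim~\ref{clm:bias}(a) and \eqref{eq:first}, $|e(u)|\le\beta(u)$ for small $\delta$. Apply Lemma~\ref{lem:balance} to $I$, so that $\kappa$ does not depend on $\eps$, and define the nonnegative function
\[
c_u=\delta^2\Big(\varphi_u+\frac{\beta(u)}{\kappa}\,g_{w(u),\,-\kappa e(u)/\beta(u)}\Big).
\]
By construction,
\begin{equation}\label{eq:exact}
r_\delta(u)-\delta^2\xi(u)n_\delta(u)+v_\delta(c_u,w(u))=0.
\end{equation}

Students who are moved to a new transcript leave their old one, and we must account for this. For fixed $\eps$, the functions $c_u$ are uniformly $O(\delta^2)$. So for small $\delta$, the map $\rho\mapsto1-\int_I\rho(u)c_u\,du$ is a contraction on the Borel functions $\reals\to[0,1]$, in the supremum norm. Let $\rho$ be its fixed point.

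Given the score $s$, the policy uses the raw scale with probability $\rho(s)$. With the remaining probability it reports a random $u\in I$, according to the density $\rho(u)c_u(s)$. The vector measure $E\mapsto\E[(T-w(G))\pi(T)\ind\{G\in E\}]$ on $I$ has density $\rho(u)$ times the left side of \eqref{eq:exact}, so it vanishes. By Lemma~\ref{lem:moment}(b) and Claim~\ref{clm:bias}(b), the policy is fair. Its loss is at most
\[
\E\,\ell\big(T,S+\delta^2\xi(S)\big)+\int_I\E[\ell(T,w(u))\,c_u(S)]\,du.
\]
The variable $\delta^{-2}\ell(T,S+\delta^2\xi(S))$ is at most $(|Z|+\delta\|\xi\|_\infty)^2$, and tends almost surely to $Z^2\ind\{T\in I\}$. So the first term is $\delta^2(\int_Ip+o(1))$. For the second term we use \eqref{eq:first}, the fact that windows are at most $1$, and $\int_I\beta\le(2|I|+B)\eps$. This gives
\[
\limsup_{\delta\to0}\delta^{-2}\Loss\le\int_Ip+\int_K\Gamma p+\eps|I|+\frac{(2|I|+B)\,\eps}{\kappa}\,\sup_{w\in I}\E\,\ell(T,w).
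\]
Letting $\eps\to0$ gives the upper bound. Finally, under the raw scale each employer does at least as well as by hiring when $S\ge C$. Hence $\Loss^*(\delta)\le\E\,\ell(T,S)=\delta^2(\int_Ip+o(1))$.
\end{proof}

\section{The Separable Case}
We now show that no policy can overcome separability, and then ask how close to equal opportunity a college can come.

\subsection{Separable wages cannot be paid}
\begin{theorem}\label{thm:impossible}
For every $\delta>0$ and every policy that satisfies equal opportunity,
\[
\Pr\big[W\in\Sep\cap[a,b)\big]=0.
\]
In particular, if $I\subseteq\Sep$ then all employers hire the same students. If $I\cap\Sep$ contains an interval, then the loss is bounded below by a positive constant that does not depend on $\delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moment}(a), $\E[(T-w)\pi(T)\mid W=w]=0$ for almost every wage $w\in[a,b)$. Given $S$, $A$ and the coins, the type has a positive density, proportional to $p_A(t)f((S-t)/\delta)$. The law of $T$ given $W=w$ is a mixture of such laws, so it charges every open interval.

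Suppose that $w$ is separable, with witness $\lambda$. The function $(t-w)\ip{\lambda}{\pi(t)}$ is continuous and nonnegative. It is not identically zero, by linear independence. So its conditional expectation is positive, which is a contradiction.

If $I\subseteq\Sep$, every employer therefore hires exactly when $W\ge b$. If $J\subseteq I\cap\Sep$ is an interval, every student whose type is in the middle third of $J$ has $\ell(T,W)\ge(|J|/3)^2$.
\end{proof}

Since $\Sep$ is closed, Theorem~\ref{thm:possible} applies to an interval around every other number. So $\Sep$ is exactly the obstruction. For Gaussians, the two theorems give a complete dichotomy.

\begin{corollary}\label{cor:gauss}
Let the priors be distinct Gaussians, and let $Z$ be Gaussian.
\begin{enumerate}
\item[(a)] If two priors have the same variance, then under any policy with equal opportunity all employers hire the same students.
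\item[(b)] If the variances are pairwise distinct, then Theorems~\ref{thm:possible} and~\ref{thm:price} apply to every $I$. Moreover, for \emph{every} $\delta>0$ there is a fair, monotone, group-blind policy whose wages have a positive density on $I$.
\end{enumerate}
\end{corollary}

\begin{proof}
Everything but the last sentence follows from Claim~\ref{clm:sep}(c) and the theorems above. The last sentence is proved in Appendix~\ref{app:gauss}, with a policy that rejects some students.
\end{proof}

\subsection{Using group membership squares the gap}
A college can always make the gap zero by rejecting everyone, so we consider only policies whose loss is below a fixed level. The next theorem applies, for example, to two Gaussians with equal variances.

\begin{theorem}\label{thm:rates}
Let $k=2$, and suppose that $I\cap\Sep$ contains an interval on which $L=p_1/p_2$ is not constant. There is $\ell_0>0$ such that, as $\delta\to0$, the infimum of the gap subject to $\Loss\le\ell_0$ is
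\begin{enumerate}
\item[(a)] $\Theta(\delta^2)$ over all policies, and
\item[(b)] $\Theta(\delta)$ over group-blind policies.
\end{enumerate}
Both upper bounds hold for any $k$ and any priors, with loss $O(\delta^2)$. The policy for (a) is monotone and satisfies IGM exactly. The policy for (b) is the raw scale.
\end{theorem}

So a group-blind college can improve on plain reporting by at most a constant factor. A college that treats an $O(\delta^2)$ fraction of its students in a group-dependent way improves on it by a factor of order $1/\delta$.

\begin{proof}
\emph{Upper bounds.} A population with a single group has no separable cost. So we can apply the construction of Theorem~\ref{thm:possible} to each group separately. In every group the employer hires exactly the transcripts in $[C,b]\cup\{\high\}$, which gives IGM. Each $h_i(C,t)$ is within $O(\delta^2)$ of $\Pr[S\ge C\mid T=t]$, which gives (a).

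Under the raw scale, Claim~\ref{clm:bias} shows that the transcript $s\in I$ earns $s+O(\delta^2)$ in each group, and that $\low$ and $\high$ earn wages outside $I$. So the hiring decision depends on the group only if $|S-C|=O(\delta^2)$. Given $T=t$, the score has density at most $\|f\|_\infty/\delta$, which gives (b). The loss is at most $\E\,\ell(T,S)\le\delta^2$.

\medskip\noindent\emph{Preparation for the lower bounds.}
After renumbering the groups, there is a compact interval $J\subset\Sep\cap(a,b)$ on which $L'>0$. Let $d=\min(1,|J|/5)$. Obtain $J_1$ and $J_2$ by removing lengths $d$ and $2d$, respectively, from each end of $J$. Put $D(t,w)=\min(|t-w|,d)^2$ and $c=\min_JL'$. For all $t$,
\begin{equation}\label{eq:mlr}
(t-w)(L(t)-L(w))\ge
\begin{cases}0&\text{if }w\in J,\\ c\,D(t,w)&\text{if }w\in J_1.\end{cases}
\end{equation}
The first line is Claim~\ref{clm:sep}(b). The second is immediate when $|t-w|\le d$, and otherwise follows by applying the first line at $w\pm d$.

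If $T\in J_2$ and $W\notin J_1$, then $\ell(T,W)\ge d^2$. Let $\alpha=\frac12\Pr_2[T\in J_2]$ and $\ell_0=\omega_2d^2\alpha$. Every policy with $\Loss\le\ell_0$ then satisfies
\begin{equation}\label{eq:mass}
\Pr\nolimits_2[W\in J_1]\ge\alpha.
\end{equation}

In group $2$, once the coins are fixed, $W$ is a function of $S$, and $(T,S)$ has density at most $\|p_2\|_\infty\|f\|_\infty/\delta$. So for all $R,\theta>0$,
\[
\Pr\nolimits_2[|T-W|\le\theta\delta]\le\Pr\nolimits_2[|S|>R]+4R\theta\,\|p_2\|_\infty\|f\|_\infty.
\]
Choose $R$ large, and then $\theta\in(0,d]$ small. For all $\delta\le1$ and all policies, we get
\begin{equation}\label{eq:anti}
\Pr\nolimits_2[|T-W|\le\theta\delta]\le\alpha/8.
\end{equation}

\medskip\noindent\emph{Lower bound in (a).}
Let $u\ge0$ be a continuously differentiable function that is supported in $J$ and equals $1$ on $J_1$. Put $F(t,w)=(t-w)u(w)/L(w)$, which we take to be $0$ at $w=-\infty$. Then, for some constant $M$,
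\[
\E_i[F(t,W)\mid T=t]=\int_J\partial_wF(t,C)\,h_i(C,t)\,dC,\qquad\int_J|\partial_wF(t,C)|\,dC\le M(1+|t|).
\]
Subtract the case $i=1$ from the case $i=2$, and integrate against $p_1(t)\,dt$. This gives
\[
\E_2[L(T)F(T,W)]-\E_1[F(T,W)]\le M\,\E_1[1+|T|]\cdot\Gap.
\]
Both $\E_1[F(T,W)]$ and $\E_2[L(W)F(T,W)]$ are zero, because $W$ is a posterior mean. So the left side equals
\[
\E_2\Big[(T-W)\big(L(T)-L(W)\big)\frac{u(W)}{L(W)}\Big].
\]
By \eqref{eq:mlr}, \eqref{eq:mass} and \eqref{eq:anti}, this is at least $\frac78\alpha\,c\,\theta^2\delta^2/\max_JL$. Hence $\Gap=\Omega(\delta^2)$.

The lower bound in (b) is proved in Appendix~\ref{app:blind}.
\end{proof}

\section{The Case of All Hiring Costs}
Suppose that everyone is admitted and that hiring costs range over all of $\reals$. Equal opportunity then says that $W$ is independent of $A$ given $T$, which is \emph{equalized odds}. The wage is also \emph{calibrated within groups}, meaning that $\E[T\mid W,A]=W$. Call an integrable random variable $W$ with these two properties a \emph{fair score}.

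\subsection{When only perfect scores are fair}
In this subsection we drop all assumptions on the priors and the noise. The pair $(A,T)$ has any law with $\E|T|<\infty$, the vector $\pi(t)$ is a Borel version of the law of $A$ given $T=t$, and a score may have any joint law with $(A,T)$. We use the following result.

\begin{lemma}[{\cite[Proposition 2.1]{BGMS}}]\label{lem:bgms}
Let $P$ be a Borel probability measure on $\reals$, let $n\ge2$, and let $E\subseteq\reals^n$ be Borel. Either there is a $P$-null set $N$ such that every point of $E$ has a coordinate in $N$, or some probability measure with all $n$ marginals equal to $P$ gives $E$ positive mass.
\end{lemma}

\begin{theorem}\label{thm:kmr}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every fair score equals $T$ almost surely.
\item[(ii)] There is a Borel set $X$ with $\Pr[T\in X]=1$ such that, for every $w\in\reals$,
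\[
\conv\{\pi(t):t\in X,\ t<w\}\ \cap\ \conv\{\pi(t):t\in X,\ t>w\}=\emptyset.
\]
\end{enumerate}
For two groups, they hold if and only if $\pi_1$ is strictly monotone on a set of probability one.
\end{theorem}

\begin{proof}
Under equalized odds, calibration within groups is equivalent to $\E[(T-W)\pi(T)\mid W]=0$.

Assume (ii), and let $W$ be a fair score. For almost every $w$, the law $\nu$ of $T$ given $W=w$ is carried by $X$ and satisfies
\[
\int(t-w)^+\pi(t)\,d\nu=\int(w-t)^+\pi(t)\,d\nu.
\]
Summing the coordinates shows that the measures $(t-w)^+d\nu$ and $(w-t)^+d\nu$ have the same mass. If this mass is positive, then after normalization they give $\pi$ the same mean. In finite dimension, the mean of a random vector with values in a convex set lies in that set. So the two hulls meet, contrary to (ii). The mass is therefore zero, and $T=W$ almost surely.

Now assume that (ii) fails, and let $P$ be the law of $T$. Let $E\subseteq\reals^{2k}$ be the Borel set of tuples with $\max_{j\le k}t_j<\min_{j>k}t_j$ for which the hulls of $\{\pi(t_j)\}_{j\le k}$ and $\{\pi(t_j)\}_{j>k}$ meet. The values of $\pi$ lie in a simplex of dimension $k-1$. So by Carath\'eodory's theorem, $E$ meets $X^{2k}$ for every Borel set $X$ of probability one. By Lemma~\ref{lem:bgms}, there is a random tuple with all marginals $P$ that lies in $E$ with positive probability.

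For a tuple in $E$, let $w$ be the midpoint of the gap between its two halves, and let $2d$ be the length of that gap. Choose probability vectors $(x_j)_{j\le k}$ and $(x_j)_{j>k}$ with
\[
\sum_{j\le k}x_j\pi(t_j)=\sum_{j>k}x_j\pi(t_j).
\]
Taking the solution of least norm makes this choice Borel.

Draw the tuple, draw $j$ uniformly from $\{1,\dots,2k\}$, and set $T=t_j$. If the tuple is in $E$, set $W=w$ with probability $x_jd/|t_j-w|\le1$. In all other cases set $W=T$. Finally, draw $A$ from $\pi(T)$, independently of the rest. Then $(A,T)$ has the right law, equalized odds holds, and $\Pr[W\ne T]>0$. The score is integrable because $|W|\le\max_j|t_j|$. Given a tuple in $E$, for any bounded Borel $u$, the mean of $(T-W)u(W)\pi(T)$ is
\[
\frac{u(w)\,d}{2k}\Big(\sum_{j>k}x_j\pi(t_j)-\sum_{j\le k}x_j\pi(t_j)\Big)=0.
\]
Outside $E$ we have $W=T$. So $W$ is a fair score, and (i) fails.

For two groups, strict monotonicity clearly implies (ii). Conversely, (ii) makes $\pi_1$ injective on $X$. For $t_1<t_2<t_3$ in $X$, it also prevents $\pi_1(t_1)$ or $\pi_1(t_3)$ from lying between the other two values. So $\pi_1$ is strictly monotone on $X$.
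\end{proof}

For two groups, the characterization is unchanged if equalized odds is weakened to the balance condition $\E[W\mid T,A]=\E[W\mid T]$ of \cite{KMR}. Indeed, as in \cite{EG}, balance and calibration give
\[
0=\E[(T-W)\ind\{A=1\}]=\E[(T-W)\pi_1(T)]=\E\big[\mathrm{Cov}(T,\pi_1(T)\mid W)\big],
\]
which forces $W=T$ when $\pi_1$ is strictly monotone. A nonconstant function on two points is always strictly monotone, so the binary case is the theorem of \cite{KMR}. With three or more outcomes, unequal means no longer suffice for impossibility.

\subsection{Fair scores can be computed from noisy data}
The score just constructed depends on the type itself. We return to the model of Section 2, in which only $S$ is available. If $\Sep$ contains an interval, Theorem~\ref{thm:impossible} shows that the mean squared error of a fair score stays bounded away from zero as $\delta\to0$. If $\Sep$ is empty, the opposite holds.

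\begin{theorem}\label{thm:line}
Suppose $\Sep=\emptyset$. For every $\eps>0$ and all small $\delta$, there is a fair score $W$, computed from $S$ and independent coins alone, with $\Pr[W\ne S]\le\eps$ and $\E(T-W)^2\le\eps$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:line}.
\end{proof}

\section{Conclusion}
Noise and unequal priors do not by themselves make downstream discrimination inevitable. What matters is whether the demographic makeup of the types above a hiring cost can be linearly separated from that of the types below it. Where it cannot, a group-blind college with accurate assessments can remove discrimination exactly, at a price given by the chords of the curve $\pi$. Where it can, exact fairness forces the college to withhold information. In the standard two-group case, using group membership then reduces the unavoidable gap from order $\delta$ to order $\delta^2$.

Two quantities remain to be found: the exact constant in Theorem~\ref{thm:price} for monotone policies, and the least loss of a fair policy when the noise is large.

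\appendix

\section{Omitted proofs}

\subsection{Proof of Claim~\ref{clm:gamma}}\label{app:gamma}
For $t\in I$ we have $y(t,w)=\int_0^1\pi'(w+x(t-w))\,dx$, which is uniformly continuous on $I\times I$. For $t\ge b$ we have $\ell(t,w)=(b-w)(2t-w-b)$, so
\[
y(t,w)=\frac{\pi(t)-\pi(w)}{b-w}\cdot\frac{t-w}{2t-w-b}.
\]
The last factor lies in $[1/2,1]$, and its derivative in $w$ has absolute value at most $1/(b-w)$. The case $t\le a$ is symmetric. Since $\pi$ is bounded, $y(\cdot,w)$ is bounded, and it is continuous in $w$ in the supremum norm.

The set $Y_w$ and the vector $\pi'(w)$ lie in the hyperplane $H$ of vectors whose coordinates sum to zero. Suppose that $0$ is not in the interior of $Y_w$ relative to $H$. Then some nonzero $\lambda\in H$ satisfies $(t-w)\ip{\lambda}{\pi(t)-\pi(w)}\ge0$ for all $t$. The nonzero vector $\lambda-\ip{\lambda}{\pi(w)}(1,\dots,1)$ then shows that $w$ is separable, which is a contradiction.

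Hence the gauge $N_w(x)=\inf\{c>0:x\in cY_w\}$ is finite and sublinear on $H$. The sets $Y_w$ are bounded and convex, have $0$ in their interior, and vary continuously in the Hausdorff distance. So $N_w(x)$ is jointly continuous, and $\Gamma(w)=N_w(-\pi'(w))$ is continuous.

By the Hahn--Banach theorem, there is $\lambda\in H$ with $-\ip{\lambda}{x}\le N_w(x)$ for all $x\in H$, with equality at $x=-\pi'(w)$. For $t\ne w$ we have $N_w(y(t,w))\le1$, so $\ip{\lambda}{y(t,w)}\ge-1$. The case $t=w$ follows by continuity. \qed

\subsection{Proof of the last part of Corollary~\ref{cor:gauss}}\label{app:gauss}
Fix $\delta>0$. In group $i$ the score has a Gaussian density $\psi_i$, and these densities have distinct variances. The posterior mean $m_i(s)=\E_i[T\mid S=s]$ is affine, with positive slope. For a bounded interval $J$,
\[
\ip{\lambda}{v_\delta(\ind_J,w)}=\int_J\sum_i\lambda_i\omega_i\psi_i(s)(m_i(s)-w)\,ds.
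\]
If $\lambda\ne0$, the widest Gaussian with $\lambda_i\ne0$ dominates, so the integrand has opposite signs in the two tails. Thus $0$ is in the interior of the set of vectors $v_\delta(g,w)$, for every $w$. The proof of Lemma~\ref{lem:balance}, run at this fixed $\delta$, gives windows $g_u$ with $v_\delta(g_u,u)=0$ for all $u\in I$.

Choose $s_0$ with $m_i(s_0)>b$ for all $i$. With probability $1-\eta$, reject if $S<s_0$ and report $\high$ otherwise. With probability $\eta$, draw $u$ uniformly from $I$ and $J$ from $g_u$. Then reject, report $u$, or report $\high$, according as $S$ lies below, in or above $J$.

By Lemma~\ref{lem:moment}(b), the transcript $u$ earns $u$ in every group. For small $\eta>0$, the transcript $\high$ earns more than $b$ in every group. So the policy is fair and monotone. The wage has density $\eta\,\E[g_u(S)]/|I|>0$ at $u\in I$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:rates}(b)}\label{app:blind}
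The idea is that a transcript with posterior variance $V$ opens a wage difference of order $V$, within a distance of order $\sqrt V$ from the student's type. A weight that decays like the inverse square of this distance detects every scale $V\gtrsim\delta^2$ at once.

Fix a group-blind policy with $\Loss\le\ell_0$, and let $\delta\le1$. Let $W_i$ be the wage that $G$ earns in group $i$. We work under $\Pr_2$, and put
\[
\Lambda=\E_2[L(T)\mid G],\qquad V=\E_2[D(T,W_2)\mid G].
\]
Then $\E_2\Lambda=1$ and $0<V\le d^2$. For admitted students, $W_1=\E_2[TL(T)\mid G]/\Lambda$. For $C\in J$, inequality \eqref{eq:mlr} gives $\Lambda(W_1-C)\ge L(C)(W_2-C)$. So $W_2\ge C$ implies $W_1\ge C$, and therefore
\[
\Pr[W_2<C\le W_1\mid T=t]=h_1(C,t)-h_2(C,t)\le\Gap.
\]
Define
\[
U=\int_J\frac{\ind\{W_2<C\le W_1\}}{(\delta+|T-C|)^2}\,dC.
\]
By Fubini's theorem,
\begin{equation}\label{eq:U}
\E_2\,U\le2\,\Gap/\delta.
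\end{equation}

Choose $R'$ with $\Pr_2[|T|>R']\le\alpha/8$. Let $\mathcal E$ be the event that
\[
W_2\in J_1,\qquad\Lambda\le4/\alpha,\qquad V\ge\theta^2\delta^2/2,\qquad D(T,W_2)\le8V/\alpha,\qquad|T|\le R'.
\]
The first condition has probability at least $\alpha$, by \eqref{eq:mass}. By Markov's inequality, the second and fourth fail with probabilities at most $\alpha/4$ and $\alpha/8$. When the third fails, $|T-W_2|\le\theta\delta$ has probability at least $1/2$ given $G$. So the third fails with probability at most $\alpha/4$, by \eqref{eq:anti}. Altogether, $\Pr_2[\mathcal E]\ge\alpha/4$.

On $\mathcal E$, inequality \eqref{eq:mlr} gives
\[
W_1-W_2=\frac{\E_2[(T-W_2)(L(T)-L(W_2))\mid G]}{\Lambda}\ge c_1V,\qquad c_1=\min(1,c\alpha/4).
\]
Since $c_1V\le d$, the interval $(W_2,W_2+c_1V]$ lies in $J\cap(W_2,W_1]$. On $\mathcal E$, the distance $|T-W_2|$ is bounded by a constant, so
\[
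|T-W_2|=O\big(\sqrt{D(T,W_2)}\big)=O(\sqrt V).
\]
We also have $\delta=O(\sqrt V)$ and $V\le\sqrt V$. Hence $\delta+|T-C|\le M'\sqrt V$ throughout that interval, for a constant $M'$ that depends on neither $\delta$ nor the policy. It follows that $U\ge c_1/M'^2$ on $\mathcal E$. By \eqref{eq:U},
\[
\Gap\ge\frac{\alpha c_1}{8M'^2}\,\delta.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:line}}\label{app:line}
We report moderate scores truthfully, send extreme scores to $0$, and correct both kinds of report with windows.

Apply Lemma~\ref{lem:balance} to $K=\{0\}$, obtaining $\kappa_0$ and windows $g^0_x$. Choose $R$ so large that $\tau=2\,\E[(1+T^2)\ind\{|T|\ge R\}]$ is at most $\kappa_0/2$. Note that $\tau>0$, and that $\tau\to0$ as $R\to\infty$. For small $\delta$ we have $\E[(1+T^2)\ind\{|S|>R\}]\le\tau$.

Apply Lemma~\ref{lem:balance} again to $K=[-R,R]$, obtaining $\kappa$ and windows $g_{u,x}$. For $|u|\le R$ and a Borel function $\rho:\reals\to[0,1]$, put
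\[
c_u=\frac{B\delta^2}{\kappa}\,g_{u,\,-\kappa r_\delta(u)/(B\delta^2)},\qquad
z(\rho)=\E[T\pi(T)\rho(S)\ind\{|S|>R\}],\qquad
c_*^\rho=\frac{\tau}{\kappa_0}\,g^0_{-\kappa_0z(\rho)/\tau}.
\]
These are well defined because $|r_\delta|\le B\delta^2$ and $|z(\rho)|\le\tau$. They satisfy
\begin{equation}\label{eq:line}
r_\delta(u)+v_\delta(c_u,u)=0,\qquad z(\rho)+v_\delta(c_*^\rho,0)=0.
\end{equation}

For each $s$, the map $x\mapsto g^0_x(s)$ is affine, with values in $[0,1]$ on a ball of radius $\kappa_0$. So it is $1/(2\kappa_0)$-Lipschitz. Also $z$ is $\tau$-Lipschitz in the supremum norm. Hence $\rho\mapsto c^\rho_*$ is $1/4$-Lipschitz, and it takes values in $[0,1/2]$. For small $\delta$, the map
\[
\rho\ \mapsto\ 1-c_*^\rho-\int_{-R}^R\rho(u)\,c_u\,du
\]
is therefore a contraction on the Borel functions $\reals\to[0,1]$. Let $\rho$ be its fixed point.

Given $S=s$, define $W$ as follows. With probability $\rho(s)$, output $s$ if $|s|\le R$ and $0$ otherwise. With probability $c^\rho_*(s)$, output $0$. With the remaining probability, output $u\in[-R,R]$ according to the density $\rho(u)c_u(s)$.

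The vector measure $E\mapsto\E[(T-W)\pi(T)\ind\{W\in E\}]$ consists of the density $\rho(u)(r_\delta(u)+v_\delta(c_u,u))$ on $[-R,R]$ and the atom $z(\rho)+v_\delta(c^\rho_*,0)$ at $0$. Both vanish by \eqref{eq:line}. The score does not use $A$, so it satisfies equalized odds, and it is calibrated within groups by Lemma~\ref{lem:moment}(b). For fixed $R$,
\[
\Pr[W\ne S]\le\tau+\frac{\tau}{\kappa_0}+O(\delta^2),\qquad
\E(T-W)^2\le\tau+\frac{\tau}{\kappa_0}\,\E T^2+O(\delta^2).
\]
Both are at most $\eps$ if we take $R$ large and then $\delta$ small. \qed

\end{document}
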